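# A product formula for the characteristic polynomial of every uniform hypergraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Su and Fallat factored the characteristic polynomial of a uniform hypertree into matching polynomials of its subtrees. We extend their theorem to all uniform hypergraphs, with arbitrary vertex and edge weights. Each connected induced subhypergraph contributes a power of one irreducible polynomial, which depends only on that subhypergraph. The exponent is given explicitly in terms of fractional matchings of the boundary. We evaluate both factors and exponents for a class containing all hypertrees and all unicyclic hypergraphs, and for all generalized powers of graphs.

## 1. Introduction

Let $H=(V,E)$ be an $r$-uniform hypergraph (an *$r$-graph*) with $r\ge2$ and $n=|V|$. Its *incidence graph* is the bipartite graph on $V\cup E$ joining $v$ to $e$ when $v\in e$. We call $H$ *connected*, a *hypertree*, or *unicyclic* if its incidence graph is connected, a tree, or connected with exactly one cycle.

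A nonempty set $U\subseteq V$ is *connected* if the induced subhypergraph $H[U]$ is connected. We write $e(U)$ for the number of edges of $H[U]$, and $\partial U$ for the set of edges meeting both $U$ and $V\setminus U$.

With $x^S=\prod_{v\in S}x_v$ and indeterminate weights $\lambda_v,w_e$, put
$$
f_H(x)=\frac1r\sum_{v\in V}\lambda_vx_v^r-\sum_{e\in E}w_ex^e,\qquad 
\Phi_H(\lambda,w)=\operatorname{Res}\big(\partial f_H/\partial x_v:\ v\in V\big).
$$
Setting $\lambda_v=t$ and $w_e=1$ gives the characteristic polynomial $\phi_H(t)$ of the adjacency tensor [CD12]. Setting $\lambda_v=t-\deg v$ and $w_e=-1$, respectively $w_e=1$, gives that of the Laplacian, respectively the signless Laplacian. The weighted *matching polynomial* of an $r$-graph $K$ is
$$
M_K(\lambda,w)=\sum_{\text{matchings }\mathcal M}\ \prod_{e\in \mathcal M}(-w_e^r)\prod_{v\text{ not covered by }\mathcal M}\lambda_v ,
$$
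and $M_K(t)$ is its value at $\lambda_v=t$, $w_e=1$.

### 1.1 Known results

Li, Su and Fallat [LSF] proved that, for a hypertree $T$ with $m$ edges,
$$
\phi_T(t)=\prod_{U\text{ connected}}M_{T[U]}(t)^{\,b^{\,m-e(U)-|\partial U|}\,c^{\,e(U)}\,(b-c)^{|\partial U|}},\qquad b=(r-1)^{r-1},\quad c=r^{r-2}. \tag{1}
$$

Beyond hypertrees, the characteristic polynomial is known for special families. The broadest are power hypergraphs (Chen, van Dam and Bu [CvDB]) and vertex expansions of graphs (Lin and Bu [LB26]). In both cases the multiplicities are recovered indirectly from spectral moments, which are expressed through counts of closed walks. Other solved families include complete 3-graphs [Z21], hypercycles [DDW] and sunflowers [BCL].

For weighted hypertrees, Wan, Wang and Hu [WWH] found the set of eigenvalues. Lin and Bu [LB23] found the multiplicity of the Laplacian eigenvalue $0$ of a hypertree.

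For general hypergraphs there is a Harary–Sachs formula for the coefficients [CC], and there are lower bounds on eigenvalue multiplicities [DTZ]. The multiplicities of the spectral radius and of the Laplacian eigenvalue $0$ are also known [Z26].

### 1.2 The general formula

The formula has three ingredients.

**The factor.** For a connected $r$-graph $K$, consider the weights $(\lambda,w)$ for which $f_K$ has a critical point with no zero coordinate. By Lemma 1 below, their closure is an irreducible hypersurface. Let $\Delta_K(\lambda,w)$ be its irreducible equation, normalized so that $\Delta_K(\lambda,0)$ is a monomial with coefficient $1$.

**The symmetry number.** Fix a vertex $u$ of $K$. Let $s(K)$ be the number of vectors $\zeta$ of $r$-th roots of unity, indexed by $V(K)$, with $\zeta_u=1$ and $\zeta^e=1$ for every edge $e$. It does not depend on $u$. This is the stabilizing index of [FBH].

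**The boundary number.** For $U\subseteq V$ put $W=V\setminus U$. For $x\in[0,\infty)^W$ let
$$
\nu_U(x)=\max\Big\{\sum_{e\in\partial U}|e\cap U|\,y_e\ :\ y_e\ge0,\ \ \sum_{e\in\partial U,\ e\ni v}y_e\le x_v\ \text{ for all }v\in W\Big\}.
$$
This is the maximum weight of a fractional matching of the boundary with capacities $x$. Let $\pi=re^{-x}dx-\delta_0$, a signed measure on $[0,\infty)$ of total mass $r-1$. Define
$$
\mu_H(U)=\int e^{-\nu_U}\,d\pi^{\otimes W},\qquad \mu_H(V)=1. \tag{2}
$$

**Theorem A.** *For every $r$-graph $H$ with $r\geq 2$, the factorization of $\Phi_H$ into irreducible polynomials is*
$$
\Phi_H=\prod_{U\text{ connected}}\Delta_{H[U]}^{\,a_U},\qquad a_U=s(H[U])\,\mu_H(U).
$$
*The number $\mu_H(U)$ is a nonnegative integer. It is zero if and only if some edge has exactly one vertex outside $U$.*

In particular, $\phi_H(t)=\prod_U\Delta_{H[U]}(t\mathbf 1,\mathbf 1)^{a_U}$, and the same exponents serve for both Laplacians. New factors are unavoidable here: matching polynomials of subhypergraphs do not suffice for any connected hypergraph with a cycle (Proposition 5).

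### 1.3 Closed forms

Let $r\ge3$. For an integer $h\ge1$ with $q=r-2h\ge0$, put
$$
\beta=(r-1)^q,\qquad \gamma=(r-1)^q-2h\,r^{q-1},\qquad
\sigma_j=\Big((r-1)^h-\frac{r^h}2\Big)\beta^j+\frac{r^h}2\,\gamma^j, \tag{3}
$$
with the convention $0^0=1$.

Let $G$ be a loopless multigraph, assumed simple if $q=0$. Take disjoint sets $B_v$ of size $h$ for its vertices and $B_e$ of size $q$ for its edges. The *generalized power* $G^{r,h}$ has one edge $B_u\cup B_v\cup B_e$ for each edge $e=uv$ of $G$. Power hypergraphs are the case $h=1$, and vertex expansions are the case $q=0$.

Call an $r$-graph *graph-like* if, for each edge $e$, at most two incidences $(v,e)$ lie on cycles of the incidence graph. This class contains hypertrees, unicyclic hypergraphs and power hypergraphs. It is closed under gluing two hypergraphs at one vertex.

**Theorem B.** *Let $r\ge3$, and take $h=1$ in (3).*

*(i) Let $H$ be graph-like and $U$ connected. Each edge of $\partial U$ has one or two vertices in $U$; let $\chi$ be the number with two. Sharing a vertex outside $U$ is an equivalence relation on the remaining edges of $\partial U$; let $j_1,\dots,j_p$ be the class sizes. Let $k$ be the number of vertices outside $U$ that lie in no edge of $\partial U$. Then*
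$$
a_U=r^{|U|-e(U)-1}\,(r-1)^k\,\gamma^{\chi}\,\sigma_{j_1}\cdots\sigma_{j_p}.
$$

*(ii) If $K$ is a hypertree, then $\Delta_K=M_K$. Formula (1) holds for arbitrary weights, with the same exponents.*

*(iii) Let $K$ be unicyclic. Let $C$ be the subhypergraph formed by the edges on its cycle. Let $J$ and $O$ be the sets of vertices of degree $2$ and $1$ in $C$, and let $T_v$ be the hypertree (possibly a single vertex) attached to $C$ at $v$. Then*
$$
\Delta_K=M_K^2-4\prod_{e\in E(C)}w_e^r\ \prod_{v\in J}M_{T_v-v}^2\ \prod_{v\in O}M_{T_v}M_{T_v-v}.
$$

*(iv) Every connected graph-like $K$ with an edge is built from powers $F^{r,1}$ of connected multigraphs by repeated gluing at one vertex. Hence $\Delta_K$ is given by the explicit formulas of Propositions 3 and 4.*

For a multigraph $F$ with edge weights $a$, let $A_F(a)$ be the symmetric matrix with entries $\sum_{e=uv}a_e$. *Switching* replaces each $a_e$, for $e=uv$, by $\theta_u\theta_va_e$, where $\theta_v=\pm1$. We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of $F$.

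**Theorem C.** *Let $G$ be a simple graph, let $r\ge3$, and let $H=G^{r,h}$ have $n$ vertices. Then*
$$
\phi_H(t)=t^{\,n(r-1)^{n-1}}\prod_F P_F(t)^{m_F},\qquad
m_F=\varepsilon_F\ \gamma^{\chi(F)}\ \beta^{\,e(G-V(F))}\prod_{v\in V(G)\setminus V(F)}\sigma_{j_F(v)} .
$$
*Here $F$ runs over the connected subgraphs of $G$ with at least one edge. The number $\chi(F)$ counts the edges outside $F$ with both ends in $V(F)$, and $j_F(v)$ counts the neighbours of $v$ in $V(F)$.*

*If $q\ge1$, then*
$$
P_F(t)=\prod_\omega\det\big(I-t^{-r/(2h)}A_F(\omega)\big),\qquad \varepsilon_F=r^{\,hv(F)+(q-1)e(F)-1},
$$
*where $\omega$ runs over the switching classes of edge weightings by $2h$-th roots of unity.*

*If $q=0$, then*
$$
P_F(t)=\prod_\eta\det\big(I-t^{-1}\operatorname{diag}(\eta)A_F(\mathbf 1)\big),\qquad \varepsilon_F=r^{(h-1)v(F)}/h,
$$
*where $\eta$ runs over the vertex weightings by $h$-th roots of unity.*

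**Example.** Let $G$ be a triangle, with $r=3$ and $h=1$, so that $\gamma=0$ and $\sigma_2=2$. Each edge contributes $(1-t^{-3})^6$. Each two-edge path has exponent $0$. The triangle contributes $\big((1-4t^{-3})(1-t^{-3})^2\big)^9$. Thus $\phi_H=t^{57}(t^3-1)^{36}(t^3-4)^9$.

### 1.4 What is new, and where the method comes from

Theorem A removes the hypertree hypothesis from (1) and allows arbitrary weights. Theorem B gives the full adjacency, Laplacian and signless Laplacian characteristic polynomials of all graph-like hypergraphs. Theorem C replaces the moment-based multiplicity formulas of [CvDB] and [LB26] by a closed product, and also covers all $1<h<r/2$. To our knowledge, these three theorems are new. For an arbitrary $K$, the factor $\Delta_K$ is specified by the parametrization (5) below, and we do not claim a closed form for it.

Up to rescaling variables, $\Delta_K$ is an $A$-discriminant in the sense of Gelfand, Kapranov and Zelevinsky. Theorem A is modelled on, and closely related to, their factorization of the principal $A$-determinant [GKZ, Ch. 10, Thm. 1.2]. We give a direct proof. It uses the classical idea that the multiplicity of a discriminant is a sum of Milnor numbers [Di]. It also uses the Poisson formula, which Cooper and Dutle [CD15] applied to hypergraph spectra.

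## 2. Tools

"Generic" means belonging to a suitable dense Zariski-open set.

**Resultants** [CLO, Ch. 3]. The resultant of $n$ forms $F_v$ of degree $r-1$ in $n$ variables vanishes exactly when they have a common nonzero root. It is homogeneous of degree $(r-1)^{n-1}$ in the coefficients of each form, and equals $1$ when $F_v=x_v^{r-1}$. Hence
$$
\Phi_H(\lambda,0)=\prod_v\lambda_v^{(r-1)^{n-1}}.
$$

**Poisson formula** [CLO, Ch. 3, Thm. 3.4, and Ch. 4, §2]. Fix $u$. Suppose the resultant $R$ of the forms $F_v|_{x_u=0}$, $v\ne u$, is nonzero. Then the system $x_u=1$, $F_v=0$ ($v\ne u$) has finitely many solutions $\xi$, and
$$
\operatorname{Res}(F_v:v\in V)=\pm R^{\,r-1}\prod_\xi F_u(\xi)^{m(\xi)},
$$
where $m(\xi)$ is the dimension of the local algebra of the system at $\xi$. If $F_v=\partial f/\partial x_v$, then $m(\xi)$ is by definition the *Milnor number* of $f|_{x_u=1}$ at $\xi$.

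**Kouchnirenko's theorem** [Ko]. Let $g$ be a holomorphic germ at $0\in\mathbb C^W$ with $g(0)=0$ and $dg(0)=0$. Its Newton polyhedron is $\Gamma=\operatorname{conv}(\operatorname{supp}g)+\mathbb R_{\ge0}^W$. Call $g$ *Newton nondegenerate* if, for each compact face of $\Gamma$, the sum of the terms of $g$ on that face has no critical point in $(\mathbb C^*)^W$. If this holds and $\Gamma$ meets every coordinate axis, then the Milnor number of $g$ is
$$
\sum_{S\subseteq W}(-1)^{|W\setminus S|}\,|S|!\,\operatorname{vol}\big(\mathbb R_{\ge0}^S\setminus\Gamma\big), \tag{4}
$$
where the volume is $1$ for $S=\varnothing$.

A polynomial with fixed support and generic coefficients is Newton nondegenerate. Indeed, each face polynomial is weighted homogeneous, so it vanishes at its critical points. By Bertini's theorem it generically has no singular zero in the torus.

## 3. Proof of Theorem A

### 3.1 The factors

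Let $K=(U,E')$ be any $r$-graph. A point $x\in(\mathbb C^*)^U$ is critical for $f_K$ exactly when
$$
\lambda_v=x_v^{-r}\sum_{e\ni v}w_ex^e\qquad(v\in U). \tag{5}
$$
Let $\psi(x,w)=(\lambda,w)$ be the map defined by (5), and let $Z_K$ be the closure of its image. Then $Z_K$ is irreducible.

**Lemma 1.** *If $K$ is disconnected, then $Z_K$ has codimension at least $2$. If $K$ is connected, then $Z_K$ is a hypersurface. In that case let $\Delta$ be its irreducible equation and fix $u\in U$. For generic $p\in Z_K$:*

*(a) $\partial\Delta/\partial\lambda_v(p)\neq0$ for all $v\in U$;*

*(b) $f_K$ has exactly $s(K)$ critical points in $(\mathbb C^*)^U$ with $x_u=1$, and the Hessian of $f_K|_{x_u=1}$ is nonsingular at each of them.*

*Proof.* The map $\psi$ is unchanged by rescaling $x$ on any one component of $K$. This proves the first assertion, and allows us to restrict $\psi$ to $x_u=1$.

Let $K$ be connected. Put $y_e=w_ex^e$, let $\mathbf 1_e$ be the indicator vector of $e$, and set
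$$
L=\sum_e y_e\big(r\operatorname{diag}(\mathbf 1_e)-\mathbf 1_e\mathbf 1_e^{\mathsf T}\big).
$$
Differentiating (5) gives $x_{v'}\,\partial\lambda_v/\partial x_{v'}=-x_v^{-r}L_{vv'}$. The matrix $L$ is also the Hessian of $f_K$ at $x$ in the coordinates $\log x_v$. Its quadratic form is
$$
z\mapsto\sum_ey_e\sum_{\{v,v'\}\subseteq e}(z_v-z_{v'})^2 .
$$
Let $L_u$ be $L$ with row and column $u$ deleted. Since $K$ is connected, $L_u$ is positive definite when all $y_e>0$. So $\det L_u$ is not identically zero, and $d\psi$ is injective wherever $\det L_u\ne0$. Hence $\dim Z_K=|U|+|E'|-1$.

The set $\{\det L_u=0\}$ has smaller dimension than $Z_K$. A generic $p\in Z_K$ is therefore a smooth point of $Z_K$, lies in the image of $\psi$, and has $\det L_u\neq0$ at every preimage. This proves the Hessian statement.

At such a preimage $(x,w)$, the image of $d\psi$ is the tangent space $T_pZ_K$. Euler's identity gives $f_K(x;\psi(x,w))\equiv0$. Differentiating this and using $\partial_xf_K=0$, we see that the covector
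$$
\sum_v \frac{x_v^r}{r}\,d\lambda_v-\sum_ex^e\,dw_e
$$
annihilates $T_pZ_K$. It is thus a nonzero multiple of $d\Delta(p)$, which proves (a).

It also follows that two preimages $x,x'$ with $x_u=x'_u=1$ satisfy $x_v'^{\,r}=x_v^r$ and $x'^{\,e}=x^e$ for all $v$ and $e$. So $x'_v=\zeta_vx_v$ for one of the vectors $\zeta$ counted by $s(K)$. Conversely, each such $\zeta$ preserves $f_K$. This proves (b). ∎

For connected $K$, the polynomial $\Phi_K$ vanishes on $Z_K$. Hence $\Delta$ divides $\Phi_K$ and is homogeneous. Setting $w=0$ turns $\Phi_K$ into a monomial without lowering its degree in any $\lambda_v$, so the same holds for each of its factors. We may therefore normalize $\Delta_K=\Delta$ by
$$
\Delta_K(\lambda,0)=\prod_v\lambda_v^{\deg_{\lambda_v}\Delta_K}. \tag{6}
$$
If $K$ is a single vertex $v$, then $\Delta_K=\lambda_v$.

### 3.2 The exponents

Write $\Delta_U=\Delta_{H[U]}$. Regard $Z_U=Z_{H[U]}$ as a subvariety of $\mathbb C^V\times\mathbb C^E$, with the other coordinates free. The case $n=1$ is trivial, so assume $n\geq2$.

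**Step 1: the shape of the factorization.** A critical point of $f_H$ with support $U$ restricts to a critical point of $f_{H[U]}$ with no zero coordinate. Therefore
$$
\{\Phi_H=0\}\subseteq\bigcup_{\varnothing\ne U\subseteq V}Z_U. \tag{7}
$$
By Lemma 1, every irreducible factor of $\Phi_H$ is proportional to $\Delta_U$ for some connected $U$. These polynomials are pairwise non-proportional, because $\Delta_U$ involves $\lambda_v$ exactly when $v\in U$. So $\Phi_H=\prod\Delta_U^{a_U}$ for some integers $a_U\ge0$. The constant factor is $1$, as one sees by setting $w=0$.

**Step 2: $a_U$ is a sum of Milnor numbers.** Fix a connected $U$, a vertex $u\in U$, and a generic $p\in Z_U$. Then $p\notin Z_{U'}$ for all $U'\ne U$. Consequently, every nonzero critical point of $f_H$ at $p$ has support $U$. Also $\Phi_{H-u}(p)\ne0$, by (7) applied to $H-u$.

Let $p(\tau)$ be obtained from $p$ by adding $\tau$ to $\lambda_u$. By Lemma 1(a), $\Phi_H(p(\tau))$ vanishes to order $a_U$ at $\tau=0$. The forms $\partial_vf_H$ with $v\ne u$ do not involve $\lambda_u$. So, with $f_H$ taken at $p$, the Poisson formula gives
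$$
\Phi_H(p(\tau))=\pm\Phi_{H-u}(p)^{r-1}\prod_\xi\big(\tau+\partial_uf_H(\xi)\big)^{m(\xi)},
$$
where $\xi$ runs over the critical points of $f_H|_{x_u=1}$. Hence $a_U$ is the sum of the Milnor numbers of $f_H|_{x_u=1}$ at the critical points of $f_H$ with $x_u=1$.

Each of these points has the form $(\xi,0)\in\mathbb C^U\times\mathbb C^W$, where $\xi$ is one of the $s(H[U])$ points of Lemma 1(b). If $U=V$, all the Milnor numbers are $1$ and we are done. Otherwise, for each such $\xi$ put
$$
g(z)=f_H(\xi,z)=\frac1r\sum_{v\in W}\lambda_vz_v^r-\sum_{e\not\subseteq U}w_e\,\xi^{e\cap U}z^{e\setminus U}.
$$
The points $\xi$ depend only on the weights of $H[U]$, while the weights displayed here are free coordinates on $Z_U$. We may therefore assume that, for each $\xi$, the polynomial $g$ has generic coefficients and support
$$
\mathcal A=\{r\mathbf 1_{\{v\}}:v\in W\}\cup\{\mathbf 1_{e\setminus U}:e\not\subseteq U\}.
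$$

**Step 3: the case where $e\setminus U=\{v\}$ for some edge $e$.** Here $g$ has a nonzero linear term. No point $(\xi,0)$ is critical, so $a_U=0$.

The edge $e$ has the largest possible weight $r-1$ in the definition of $\nu_U$, and it uses only the capacity of $v$. Hence
$$
\nu_U(x)=(r-1)x_v+\nu_U(x|_{x_v=0}).
$$
Since $\int e^{-(r-1)x}d\pi=0$, we also have $\mu_H(U)=0$.

**Step 4: the Milnor number in the remaining case.** Now $g$ has no linear term, so every $(\xi,0)$ is critical. By the holomorphic Morse lemma, there are local coordinates $y$ at $\xi$ in which $f_{H[U]}|_{x_u=1}=\sum y_i^2$. In these coordinates,
$$
f_H|_{x_u=1}=\sum y_i^2+g(z)+(\text{terms }y^\alpha z^a\text{ with }\alpha\ne0,\ a\in\mathcal A).
$$
The exponents of the last group of terms lie in the Newton polyhedron of $\sum y_i^2+g(z)$, but on none of its compact faces. So the two germs have the same Newton polyhedron and the same face polynomials.

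Each face polynomial either contains some $y_i^2$, and then has $y_i$-derivative $2y_i$, or is a face polynomial of $g$. Thus both germs are Newton nondegenerate. Their polyhedron meets every axis, so by (4) they have the same Milnor number. The Jacobian algebras of $\sum y_i^2+g(z)$ and $g$ are isomorphic. This common number is therefore the Milnor number of $g$, a positive integer.

**Step 5: evaluating (4) for $g$.** For $x\in\mathbb R^W_{\ge0}$ let $|x|=\sum x_v$ and
$$
\ell(x)=\max\Big\{\sum_{a\in\mathcal A}y_a:\ y_a\ge0,\ \sum_a y_a\,a\le x\Big\}.
$$
The Newton polyhedron of $g$ is $\Gamma=\{\ell\ge1\}$.

Once the coefficients $y_e$ of the vectors $\mathbf 1_{e\setminus U}$ are chosen, the best coefficient of $r\mathbf 1_{\{v\}}$ is $(x_v-\sum_{e\ni v}y_e)/r$. Since $r-|e\setminus U|=|e\cap U|$, this gives
$$
\ell(x)=\frac{|x|+\nu_U(x)}{r}.
$$
As $\ell$ is positively homogeneous of degree one,
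$$
|S|!\operatorname{vol}\big(\mathbb R^S_{\ge0}\setminus\Gamma\big)=\int_{\mathbb R_{\ge0}^S}e^{-\ell(x)}dx=r^{|S|}\int_{\mathbb R_{\ge0}^S}e^{-|x|-\nu_U(x)}dx .
$$
The alternating sum (4) is now exactly the expansion of the product measure in (2). Each of the $s(H[U])$ critical points therefore has Milnor number $\mu_H(U)$. This proves Theorem A. ∎

**Remark.** Take $r=2$ and a connected graph $F$. Then $a_{V(F)}=1$ and all other exponents vanish. So $\det(\operatorname{diag}(\lambda)-A_F(w))$ is irreducible. The same holds for connected multigraphs, by an invertible linear change of the variables $w$.

## 4. Computing the exponents

The linear program defining $\nu_U$ splits over the connected components of the family of sets $e\setminus U$, $e\in\partial U$. So $\mu_H(U)$ is a product with one factor for each component, and a factor $r-1$ for each vertex of $W$ in no boundary edge.

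**Lemma 2.** *Use the notation (3).*

*(a) A component consisting of one set of size $q\ge1$ contributes $\gamma$.*

*(b) Let $B_0,\dots,B_j$ be disjoint, with $j\ge1$, $|B_0|=h$ and $|B_i|=q$ for $i\geq1$. A component consisting of the sets $B_0\cup B_i$, $1\le i\le j$, contributes $\sigma_j$.*

*Proof.* For $k\ge1$, the image of $\pi^{\otimes k}$ under the minimum of the coordinates is
$$
r^k\,k\,e^{-kx}dx+\big((r-1)^k-r^k\big)\delta_0 .
$$

In (a), the edge has weight $r-q=2h$, so $\nu=2h\min_v x_v$. The integral equals
$$
\frac{r^qq}{q+2h}+(r-1)^q-r^q=\gamma .
$$

In (b), each edge has weight $h$. Let $m_i$ be the minimum of $x$ on $B_i$, with $m_i=\infty$ if $B_i$ is empty. Put $m=m_1+\dots+m_j$. Then $\nu=h\min(m_0,m)$. Integrating over the coordinates in $B_0$ gives
$$
(r-1)^h-r^h+r^h\Big(\int_0^mhe^{-2hx}dx+e^{-2hm}\Big)=(r-1)^h-\frac{r^h}2+\frac{r^h}2\prod_{i=1}^je^{-2hm_i}.
$$
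On each $B_i$ with $i\geq1$, the total mass is $\beta$ and the integral of $e^{-2hm_i}$ is $\gamma$. For $q\geq1$ this is (a). For $q=0$, both the integral and $\gamma$ are $0$. The result is $\sigma_j$. ∎

## 5. Computing the factors

**Proposition 3 (gluing).** *Let $K=K_1\cup K_2$, where $K_1,K_2$ are connected and share exactly one vertex $v$. As polynomials in $\lambda_v$, write*
$$
\Delta_{K_1}=c_1\prod_{i=1}^{d_1}(\lambda_v-\alpha_i),\qquad \Delta_{K_2}=c_2\prod_{j=1}^{d_2}(\lambda_v-\alpha'_j).
$$
*Then*
$$
\Delta_K=c_1^{d_2}c_2^{d_1}\prod_{i,j}(\lambda_v-\alpha_i-\alpha'_j).
$$

*Proof.* Call the right side $Q$. Up to sign, it is the resultant in $z$ of $\Delta_{K_1}|_{\lambda_v\to z}$ and $\Delta_{K_2}|_{\lambda_v\to\lambda_v-z}$. So it is a nonconstant polynomial.

Critical points of $f_{K_1}$ and $f_{K_2}$ with no zero coordinate can be rescaled to agree at $v$. Together they then form a critical point of $f_K$, where the weight of $v$ is the sum of its two weights. By continuity, adding the two weights of $v$ maps $Z_{K_1}\times Z_{K_2}$ into $Z_K$. Thus
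$$
\{Q=0\}\subseteq Z_K\cup\{c_1=c_2=0\}.
$$
The last set has codimension at least $2$, because $c_1,c_2$ are nonzero polynomials in disjoint sets of variables. Hence $Q$ is a constant times a power of $\Delta_K$.

By irreducibility, we can choose weights with $c_1c_2\neq0$ for which the $\alpha_i$ are distinct and the $\alpha'_j$ are distinct. By homogeneity, scaling the weights of $K_2$ scales all the $\alpha'_j$. After scaling by a small nonzero number, all sums $\alpha_i+\alpha'_j$ are distinct. So the power is $1$. The constant is $1$ by (6). ∎

Put $D_K=\Delta_K/\Delta_K(\lambda,0)$. If $K$ has an edge, then no $\lambda_v$ divides $\Delta_K$. In that case $\Delta_K$ is obtained from $D_K$ by clearing denominators.

**Proposition 4 (generalized powers).** *Let $K=F^{r,h}$, where $F$ is connected and has an edge. Put $\Lambda_v=\prod_{i\in B_v}\lambda_i$ and $\Lambda_e=\prod_{i\in B_e}\lambda_i$.*

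*(a) If $q\ge1$, then*
$$
D_K=\prod_a\det\big(I-A_F(a)\big),
$$
*where $a$ runs over the switching classes of solutions of $a_e^{2h}=w_e^r/(\Lambda_u\Lambda_v\Lambda_e)$, for all edges $e=uv$.*

*(b) If $q=0$, then*
$$
D_K^{\kappa}=\prod_\ell\det\big(I-\operatorname{diag}(\ell)^{-1}A_F(w)\big),
$$
*where $\ell$ runs over the solutions of $\ell_v^h=\Lambda_v$. Here $\kappa=h$ if $F$ is bipartite, and $\kappa=1$ otherwise.*

*Proof.* Let $P$ be the right side. It is unchanged when the chosen roots are multiplied by the relevant roots of unity. So it is a polynomial in the $w_e$ and the $\lambda_i^{-1}$, and it equals $1$ at $w=0$. We work on the torus where all weights are nonzero.

*The zero set of $P$ is irreducible.* We have $P=0$ exactly when $\det(\operatorname{diag}(\ell)-A_F(b))=0$ for some vectors $\ell,b$ satisfying
$$
\ell_v^h=\Lambda_v,\qquad b_e^{2h}=w_e^r/\Lambda_e\ \text{ in case (a)},\qquad b_e=w_e\ \text{ in case (b)}.
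$$
In case (a) this follows by substituting $a_e=b_e/(\sqrt{\ell_u}\sqrt{\ell_v})$.

By the remark in Section 3, the determinant defines an irreducible hypersurface in the torus of pairs $(\ell,b)$. The displayed equations can be solved for one $\lambda_i$ in each nonempty block $B_v$ or $B_e$, and in case (b) also for $w$. So the admissible tuples $(\lambda,w,\ell,b)$ form the product of that hypersurface with a torus. The zero set of $P$ is the image of this irreducible variety.

*$P$ vanishes on $Z_K$.* Take a generic $(x,w)$ and define $\lambda$ by (5). For $e=uv$ put $y_e=w_ex^{B_u\cup B_v\cup B_e}$, and put $d_v=\sum_{e\ni v}y_e$. Then $\lambda_ix_i^r$ equals $d_v$ for $i\in B_v$, and equals $y_e$ for $i\in B_e$.

In case (a) it follows that
$$
\frac{w_e^r}{\Lambda_u\Lambda_v\Lambda_e}=\frac{y_e^{2h}}{(d_ud_v)^h}.
$$
So $a_e=y_e/(\sqrt{d_u}\sqrt{d_v})$ is one of the solutions, and $A_F(a)$ fixes the vector $(\sqrt{d_v})_v$.

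In case (b) put $X_v=x^{B_v}$ and $\ell_v=d_v/X_v^2$. Then $\ell_v^h=\Lambda_v$ and $A_F(w)X=\operatorname{diag}(\ell)X$.

Thus, in both cases, $P$ is a constant times a Laurent monomial times a power $\Delta_K^\kappa$. Both $P$ and $\Delta_K$ are polynomial in $w$ and nonzero at $w=0$, so the monomial does not involve $w$. Setting $w=0$ gives $P=D_K^\kappa$.

*The value of $\kappa$.* Take $\lambda=\mathbf 1$, and choose $w>0$ so that $A_F(b)$ has spectral radius $1$, where $b_e=w_e^{r/(2h)}$. Near this point the factors of $P$ are holomorphic functions. At the point itself they have the form
$$
\det\big(I-\operatorname{diag}(\eta)^{-1}A_F(\omega b)\big),
$$
where the $\eta_v$ and $\omega_e$ are roots of unity, with $\eta=\mathbf 1$ in case (a) and $\omega=\mathbf 1$ in case (b).

Suppose such a factor vanishes, with kernel vector $z$. Then $|z|\le A_F(b)|z|$ entrywise. Pairing with the Perron vector of $A_F(b)$ shows that equality holds, and hence $|z|>0$. By equality in the triangle inequality, the phases $\theta_v=z_v/|z_v|$ satisfy
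$$
\omega_e\theta_u=\eta_v\theta_v\quad\text{for both orientations of every edge }e=uv. \tag{8}
$$

Conversely, suppose (8) has a solution. Conjugating by $\operatorname{diag}(\theta)$ shows that, near our point, the factor coincides with the factor for $\eta=\omega=\mathbf 1$. That factor has a simple zero as $w$ is scaled, because the Perron eigenvalue is simple. So $\kappa$ is the number of factors for which (8) is solvable.

In case (a), (8) forces $\omega_e=\pm1$. After rescaling $\theta$ we get $\theta_v=\pm1$ and $\omega_e=\theta_u\theta_v$. This is a single switching class, so $\kappa=1$.

In case (b), (8) forces all neighbours of a vertex to have the same phase. If $F$ is not bipartite, then $\theta$ is constant and $\eta=\mathbf 1$. If $F$ is bipartite, the solvable cases are $\eta=\zeta$ on one side and $\eta=\zeta^{-1}$ on the other, with $\zeta^h=1$. There are $h$ of these. ∎

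## 6. Proofs of Theorems B and C

**Proof of Theorem B(i).** Since $H[U]$ is connected, we have two facts about an edge $e\in\partial U$.

- If $|e\cap U|\ge2$, then every incidence $(u,e)$ with $u\in e\cap U$ lies on a cycle.
- If $e$ shares a vertex $v\notin U$ with another boundary edge, then $(v,e)$ and every $(u,e)$ with $u\in e\cap U$ lie on cycles.

As $H$ is graph-like, it follows that $|e\cap U|\le2$. An edge with $|e\cap U|=2$ shares no outside vertex with another boundary edge. Any other boundary edge has at most one outside vertex that is shared. So the components of the boundary are those of Lemma 2 with $h=1$, and
$$
\mu_H(U)=(r-1)^k\gamma^\chi\sigma_{j_1}\cdots\sigma_{j_p}.
$$

Next we show that a graph-like hypergraph with an edge has a vertex of degree one. We may assume it is connected. Contracting the 2-edge-connected components of its incidence graph gives a tree whose edges are the bridges. A component containing a hyperedge meets at least two bridges. Indeed, either it is a single node and meets $r$ bridges, or it contains two hyperedges, each meeting at least $r-2\ge1$ bridges. A leaf of the tree is therefore a single vertex of degree one.

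Subhypergraphs of graph-like hypergraphs are graph-like. So the edges of $H[U]$ can be ordered so that each has a vertex lying in no later edge. The system $\zeta^e=1$ is then triangular, and has $r^{|U|-e(U)}$ solutions in $r$-th roots of unity. Hence $s(H[U])=r^{|U|-e(U)-1}$.

**Proof of (ii).** For a single edge, Proposition 4(a) gives $\Delta=\prod_v\lambda_v-w_e^r$, which is its matching polynomial.

Suppose $\Delta_T=M_T$, and let $K$ be obtained by gluing $T$ to a connected $K_1$ at $v$. The polynomial $M_T$ is linear in $\lambda_v$ with leading coefficient $M_{T-v}$. So Proposition 3 gives
$$
\Delta_K=M_{T-v}^{\,d}\cdot\Delta_{K_1}\big|_{\lambda_v\to M_T/M_{T-v}},\qquad d=\deg_{\lambda_v}\Delta_{K_1}. \tag{9}
$$
Splitting the matchings of $K$ according to whether $v$ is covered by an edge of $K_1$ gives
$$
M_K=M_{T-v}\cdot M_{K_1}\big|_{\lambda_v\to M_T/M_{T-v}}. \tag{10}
$$
By induction on the number of edges, $\Delta_K=M_K$ for all hypertrees.

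In a hypertree with $m$ edges we have $\chi=0$, and all classes in (i) have size $1$. With $b,c$ as in (1),
$$
\sigma_1=b-c,\qquad k=(r-1)(m-e(U)-|\partial U|),\qquad |U|-e(U)-1=(r-2)e(U).
$$
So (i) gives exactly the exponents in (1).

**Proof of (iii).** We have $C=F^{r,1}$, where $F$ is a cycle of length at least $2$. Proposition 4(a) involves two switching classes, distinguished by the sign of $\prod_e a_e$. Expanding the determinant gives
$$
\det(I-A_F(a))=\frac{M_C}{\prod_{v\in V(C)}\lambda_v}-2\prod_e a_e .
$$
Multiplying the two values and clearing denominators, we obtain
$$
\Delta_C=M_C^2-4\prod_{e\in E(C)}w_e^r\prod_{v\in O}\lambda_v .
$$
No $\lambda_v$ divides the right side, as one sees by setting all edge weights to zero except that of one edge through $v$. This polynomial has degree $2$ in each $\lambda_v$. Attaching the hypertrees $T_v$ one at a time, using (9) and (10), gives the stated formula.

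**Proof of (iv).** By induction, it suffices to treat a $K$ that is not obtained by gluing two connected hypergraphs, each with an edge, at one vertex. For each edge $e$, choose a pair $\bar e\subset e$ containing every $v$ for which $(v,e)$ lies on a cycle.

If $v\in e\setminus\bar e$, then $(v,e)$ is a bridge. So $v$ has degree one, since otherwise $K$ would split at $v$. Thus $K=F^{r,1}$, where $F$ is the multigraph with edges $\bar e$. ∎

**Proof of Theorem C.** Dividing the identity of Theorem A by its value at $w=0$ gives
$$
\Phi_H=\prod_v\lambda_v^{(r-1)^{n-1}}\prod_UD_{H[U]}^{a_U}.
$$
Single vertices have $D=1$. The other connected induced subhypergraphs are the $F^{r,h}$, where $F$ is a connected subgraph of $G$ with an edge. When $q=0$, the subgraph $F$ must also be induced. This agrees with the stated formula, because then $\gamma=0$.

The boundary of $F^{r,h}$ has $\chi(F)$ components of type (a) in Lemma 2. It has one component of type (b) for each $v\notin V(F)$ with $j_F(v)\ge1$. Each remaining block $B_v$ contributes $(r-1)^h=\sigma_0$, and each remaining block $B_e$ contributes $\beta$. So the boundary number is $m_F/\varepsilon_F$.

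If $q\ge1$, every edge has a vertex of degree one, and so $s(F^{r,h})=\varepsilon_F$. Proposition 4(a) specializes to $D=P_F$.

If $q=0$, the products $\zeta^{B_v}$ must be mutually inverse along edges. This leaves $r$ choices for these products if $F$ is bipartite, and $2$ choices otherwise. Each choice lifts to $r^{(h-1)v(F)}$ vectors $\zeta$. Dividing by $r=2h$ for the normalization $\zeta_u=1$ gives $s(F^{r,h})=\kappa\,\varepsilon_F$. Proposition 4(b) specializes to $D^\kappa=P_F$. ∎

## 7. Why matching polynomials do not suffice

**Proposition 5.** *Let $H$ be connected and not a hypertree. Then $\phi_H$ has a root that is not a root of $M_K(t)$ for any subhypergraph $K$ of $H$.*

*Proof.* By the Perron–Frobenius theorem for connected hypergraphs [CD12], $H$ has an eigenvalue $\rho>0$ with a positive eigenvector $x$. Let each vertex $v$ independently pick one edge $e\ni v$, with probability $x^e/(\rho x_v^r)$. These probabilities form the normal labelling of Lu and Man [LM].

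Call an edge *full* if all its vertices pick it. This event has probability $\rho^{-r}$. The events are independent for disjoint edges and mutually exclusive for intersecting edges. By inclusion–exclusion,
$$
\rho^{-|V(K)|}M_K(\rho)=\Pr(\text{no edge of }K\text{ is full}).
$$

Choose a connected spanning subgraph of the incidence graph of $H$ with exactly one cycle. Orient it so that every node has outdegree one. With positive probability, every vertex picks its out-neighbour. In that event no edge $e$ is full, because the out-neighbour of $e$ does not pick $e$. Hence $M_K(\rho)>0$. ∎
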